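\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coim}{Coim}
\DeclareMathOperator{\Sym}{Sym}

\title[Tensor products of semistable objects]
{Tensor products of semistable objects in quasi-tannakian categories}
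\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CC$ be a quasi-tannakian category over a field of characteristic $p\geq 0$, with a slope function for which every object has the same degree as its determinant. Andr\'e asked whether, for $p=0$, a tensor product of semistable objects of $\CC$ must be semistable. We prove that it must. For $p>0$ we obtain the same conclusion when the ranks $n_i$ of the factors satisfy $\sum (n_i-1)<p$, and this bound is sharp. We also show that the conclusion holds in all ranks if and only if Frobenius twists preserve semistability. The method is to replace a subobject of the tensor product by its limit along an optimal cocharacter. The main point is that this limit, and the semi-invariants which bound its degree, can be formed inside $\CC$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

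This paper answers a question of Andr\'e about slope filtrations. Many categories carry a rank, a degree and a tensor product, and in a good number of them the tensor product of two semistable objects is known to be semistable. Examples are vector bundles on a curve in characteristic $0$ \cite{NS}, \cite{RR}, Higgs bundles \cite{Si}, \cite{BP}, filtered vector spaces \cite{FW} and filtered isocrystals \cite{Fa}, \cite{To}. Andr\'e \cite{An} isolated what these examples have in common: the category is \emph{quasi-tannakian}, and the slope is \emph{determinantal}, meaning that $\deg M=\deg(\det M)$. He calls a slope \emph{$\otimes$-multiplicative} if the tensor product of semistable objects of slopes $\alpha$ and $\beta$ is always semistable of slope $\alpha+\beta$. He proved that, in characteristic $0$, every $\otimes$-multiplicative slope is determinantal, and he asked whether the converse holds \cite[\S 2.3]{An} (\S 9 of the arXiv version).

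The simplest instance shows what is involved. Let $M_1$ and $M_2$ be semistable of rank $n$, and let $L\subseteq M_1\otimes M_2$ have rank $1$. The vector space underlying $L$ is spanned by an $n\times n$ matrix. If the matrix is invertible, its determinant is a non-zero morphism $L^{\otimes n}\to \det M_1\otimes \det M_2$, so $\deg L\leq \mu(M_1)+\mu(M_2)$. If it is singular, we apply this argument to its row and column spaces, and then use the semistability of the $M_i$. The row and column spaces come from subobjects because they are images of morphisms. For a subobject $W\subseteq M_1\otimes M_2$ of higher rank, their place is taken by the flags of an optimal destabilising cocharacter. These flags are found by maximising a function over an algebraically closed field, so they have no visible connection with the morphisms of the category.

Our construction resembles the semisimplification of Bate, Martin and R\"ohrle \cite{BMR}. They replace a subgroup $H$ of a reductive group by its limit along a cocharacter, which lies in a Levi subgroup and is better behaved there. Choosing the cocharacter optimally makes its parabolic subgroup inherit the symmetries of $H$, subject to a rationality problem over imperfect fields \cite[\S 5]{BMR}. We treat $W$ in a similar way, with the category in the role of the group of symmetries. A descent result (Proposition~\ref{prop:descent}) shows that the optimal flags come from subobjects as soon as a rationality problem over one auxiliary field is solved. The limit of $W$ is then an object of the category, and a semi-invariant of the Levi subgroup bounds its degree (Corollary~\ref{cor:semiinv}).

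We prove in this way that in characteristic $0$ every determinantal slope is $\otimes$-multiplicative (Theorem~\ref{thm:main}). In characteristic $p>0$ the same theorem shows that a tensor product of semistable objects of ranks $n_1,\ldots,n_s$ is semistable if $\sum(n_i-1)<p$, and this bound cannot be improved (Example~\ref{ex:sharp}). Finally, a determinantal slope in characteristic $p$ is $\otimes$-multiplicative if and only if all Frobenius twists of semistable objects are semistable (Corollary~\ref{cor:criterion}).

Optimal limits were used to prove tensor product theorems by Ramanan and Ramanathan \cite{RR}, following Bogomolov, and their method was carried over to filtered objects by Totaro \cite{To}. For vector bundles, Theorem~\ref{thm:strong} is due to Ramanan and Ramanathan, and the bound on the ranks is due to Ilangovan, Mehta and Parameswaran \cite{IMP}; Balaji and Parameswaran \cite{BP} treated Higgs bundles on curves. The same bound appears in the semisimplicity theorems of Serre \cite{Se} and Deligne \cite{De2}. The invariant theory in Section~\ref{sec:opt} comes from \cite{Ke}, \cite{RR} and \cite{IMP}, and we give proofs of the forms we need. The closest general result we know of is Cornut's sufficient condition for $\otimes$-multiplicativity \cite{Co}, which has to be checked in each category separately. What is new here is that no condition beyond Andr\'e's axioms is needed. Hermitian vector bundles do not form an additive category and lie outside our framework; for these, see \cite{BC} and \cite{CY}.

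\section{Quasi-tannakian categories}
\label{sec:cat}

Throughout, $F$ is a field of characteristic $p\geq 0$ with prime field $\FF$, and $\Lambda$ is a totally ordered ${\mathbb Q}$-vector space. An additive category is \emph{quasi-abelian} if it has kernels and cokernels, every push-out of a kernel is a kernel, and every pull-back of a cokernel is a cokernel. In such a category a composite of kernels is a kernel, and likewise for cokernels \cite[\S 1.1]{Sch}. By a \emph{subobject} we always mean a kernel. We write $\Img f$ for the kernel of the cokernel of $f$, and $\Coim f$ for the cokernel of the kernel. An \emph{isogeny} is a morphism that is both monic and epic.

\begin{defn}
A \emph{quasi-tannakian category over $F$} is an $F$-linear, quasi-abelian, rigid symmetric monoidal category $\CC$ with ${\rm End}({\mathbf 1})=F$ which admits a faithful $F$-linear symmetric monoidal functor $\omega$ to the finite-dimensional vector spaces over some extension field $k$ of $F$.
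\end{defn}

This is the definition of \cite[\S 2.1]{An}, except that we allow $p>0$ and do not require $\omega$ to be exact, since exactness is automatic. We fix $\CC$ and $\omega$, and we enlarge $k$ so that it is algebraically closed. We call $\omega X$ the \emph{fibre} of $X$ and put $\rk X=\dim \omega X$.

\begin{lem}
\label{lem:exact}
The functor $\omega$ preserves kernels and cokernels.
\end{lem}

\begin{proof}
Let $f\colon X\to Y$ be a morphism, and suppose $\varphi=\omega f$ has rank $r$. Using $f$, symmetries and evaluations, form the morphism $c\colon X^{\otimes (r+1)}\otimes (Y^\vee)^{\otimes r}\to X$ with fibre
$$
x_0\otimes\cdots\otimes x_r\otimes \eta_1\otimes\cdots\otimes\eta_r\longmapsto
\sum_{\sigma}{\rm sgn}(\sigma)\,\eta_1(\varphi x_{\sigma(1)})\cdots \eta_r(\varphi x_{\sigma(r)})\,x_{\sigma(0)},
$$
where $\sigma$ runs over the permutations of $\{0,\ldots,r\}$. We have $\varphi\circ\omega c=0$ because $\Ext^{r+1}\varphi=0$, so $fc=0$ by faithfulness. If $\eta_i(\varphi x_j)=\delta_{ij}$ for $1\leq i,j\leq r$ and $x_0\in\ker\varphi$, then the displayed sum is $x_0$. So $\omega c$ has image $\ker\varphi$.

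If $f$ is monic then $c=0$, and hence $\varphi$ is injective. For general $f$, the map $\omega(\Ker f)\to\ker\varphi$ is therefore injective, and it is surjective because $c$ factors through $\Ker f$. The statement for cokernels follows by duality.
\end{proof}

The following consequences will be used without comment. A morphism is monic (resp., epic) if and only if its fibre is injective (resp., surjective). A morphism $Y\to X$ factors through a subobject $X'$ if and only if its fibre has image in $\omega X'$, as one sees by composing with $X\to X/X'$. In particular, a subobject is determined by its fibre. Tensoring with an object has adjoints on both sides, so it preserves kernels and cokernels. Hence a tensor product of subobjects is a subobject, and a tensor product of cokernels is a cokernel.

\begin{defn}
A subspace of $\omega X$ is \emph{$\CC$-defined} if it is the fibre of a subobject of $X$.
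\end{defn}

Images and preimages of $\CC$-defined subspaces under morphisms of $\CC$ are $\CC$-defined, and so are their sums, intersections and tensor products. For a vector space $V$ we identify $\Ext^rV$ with the image of the antisymmetriser $\sum{\rm sgn}(\sigma)\sigma$ on $V^{\otimes r}$. If $\rk X=n$, we define $\det X$ to be the subobject of $X^{\otimes n}$ with fibre $\Ext^n\omega X$.

\begin{defn}
\label{defn:slope}
A \emph{degree} on $\CC$ is a function $\deg$ from objects to $\Lambda$ such that
\begin{itemize}
\item[(i)] $\deg X=\deg X'+\deg X/X'$ for every subobject $X'$ of $X$;
\item[(ii)] $\deg X\leq \deg Y$ if there is an isogeny $X\to Y$.
\end{itemize}
The \emph{slope} of a non-zero object is $\mu(X)=\deg X/\rk X$. We call $\mu$ \emph{determinantal} if $\deg(\det X)=\deg X$ for all non-zero $X$. A non-zero object $X$ is \emph{semistable} (resp., \emph{stable}) if $\mu(X')\leq\mu(X)$ (resp., $\mu(X')<\mu(X)$) for all proper non-zero subobjects $X'$.
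\end{defn}

\begin{ex}
\label{ex:cats}
The following are quasi-tannakian categories with determinantal slopes.
\begin{itemize}
\item[(a)] Representations of an affine $F$-group scheme $H$, with $\deg X=\delta(\det X)$ for any homomorphism $\delta$ from the character group of $H$ to $\Lambda$.
\item[(b)] Finite-dimensional $F$-vector spaces with a fixed number of filtrations, each defined over a fixed extension of $F$. The degree is the sum of all the jumps, with multiplicities.
\item[(c)] Reflexive sheaves on a smooth projective geometrically connected $F$-variety, with the reflexive tensor product and with $\omega$ the generic fibre. The degree is the intersection of $c_1$ with a curve class that is non-negative on effective divisors. One may also equip the sheaves with Higgs fields or connections.
\end{itemize}
\end{ex}

From now on we fix a determinantal slope $\mu$ on $\CC$. If $f\colon X\to Y$ is monic then $X\to\Img f$ is an isogeny, so $\deg X\leq\deg\Img f$.

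\begin{lem}
\label{lem:basic}
\begin{itemize}
\item[(a)] The semistable objects of slope $\alpha$ are closed under direct sums, and under passing to subobjects and quotients of slope $\alpha$.
\item[(b)] Let $X\to Y$ be an isogeny with $\deg X=\deg Y$. Then every subobject of $Y$ has the same degree as its preimage in $X$.
\item[(c)] An object $L$ of rank $1$ is invertible, and $\deg(L\otimes X)=\deg X+\rk X\cdot\deg L$ for all $X$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $Y\subseteq X_1\oplus X_2$ then $Y/(Y\cap X_1)\to X_2$ is monic, which gives the first assertion. The case of subobjects is clear. A subobject $Y$ of $X/X'$ is isomorphic to $\widetilde Y/X'$, where $\widetilde Y$ is its pull-back to $X$. So if $X$ is semistable of slope $\alpha$ and $\deg X'=\alpha\rk X'$, then $\deg Y\leq\alpha\rk Y$.

(b) If $X'$ is the preimage of $Y'$ then $X'\to Y'$ and $X/X'\to Y/Y'$ are isogenies. The two resulting inequalities add up to an equality, so both are equalities.

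(c) The evaluation and coevaluation morphisms between ${\mathbf 1}$ and $L^\vee\otimes L$ have mutually inverse fibres, so they are mutually inverse. If $L'$ also has rank $1$, the split monomorphism $L\otimes L'\to (L\oplus L')^{\otimes 2}$ given by $x\otimes y\mapsto x\otimes y-y\otimes x$ identifies $L\otimes L'$ with $\det(L\oplus L')$. Hence $\deg(L\otimes L')=\deg L+\deg L'$. Finally, if $\rk X=n$ then $\det(L\otimes X)$ and $L^{\otimes n}\otimes\det X$ are subobjects of $L^{\otimes n}\otimes X^{\otimes n}$ with the same fibre.
\end{proof}

Let $I$ be a totally ordered abelian group. An \emph{$I$-filtration} of $X$ is a family of subobjects $X^{\geq a}$ such that $\omega X^{\geq a}=\bigoplus_{b\geq a}V_b$ for some grading $\omega X=\bigoplus_{b\in I}V_b$. We define $X^{>a}$ in the same way and put $\gr^aX=X^{\geq a}/X^{>a}$. By the push-out axiom, $\gr^aX$ is a subobject of $X/X^{>a}$. Subobjects and tensor products of filtered objects inherit filtrations.

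\begin{lem}
\label{lem:gr}
Let $M_1,\ldots,M_s$ be $I$-filtered objects and let $W$ be a subobject of $N=M_1\otimes\cdots\otimes M_s$. For each $b\in I$ there is a monomorphism
$$
\gr^bW\longrightarrow\bigoplus_{a_1+\cdots+a_s=b}\gr^{a_1}M_1\otimes\cdots\otimes\gr^{a_s}M_s
$$
whose fibre is the natural map. If $W=N$, it is an isogeny.
\end{lem}

\begin{proof}
Fix $(a_i)$ with sum $b$. Any other tuple $(a_i')$ with sum at least $b$ has $a_i'>a_i$ for some $i$. So the projection $N\to\bigotimes_i M_i/M_i^{>a_i}$ carries the fibre of $N^{\geq b}$ into that of the subobject $\bigotimes_i\gr^{a_i}M_i$, and we get a morphism $N^{\geq b}\to\bigotimes_i\gr^{a_i}M_i$. Together these give a morphism from $N^{\geq b}$ to the direct sum whose fibre is surjective with kernel $\omega N^{>b}$. Now restrict it to $W^{\geq b}$.
\end{proof}

\section{Semi-invariants and descent}
\label{sec:descent}

Let $\bM=(M_1,\ldots,M_s)$ be a tuple of non-zero objects of ranks $n_1,\ldots,n_s$. Put $V_i=\FF^{n_i}$ and $G=\prod_i\GL(V_i)$, and choose bases so that $\omega M_i=(V_i)_k$. In this section a \emph{module} is a finite-dimensional representation of the $\FF$-group scheme $G$. A \emph{tensor module} is a module $T$ given as a finite direct sum of tensor products of copies of the $V_i$ and their duals. Substituting $M_i$ for $V_i$ yields an object $T_\bM$ with fibre $T_k$. For a character $\chi=\sum a_i\det_i$ of $G$, written additively, we put
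$$
\delta(\chi)=\sum_i a_i\deg M_i.
$$

The first fundamental theorem of invariant theory holds in every characteristic \cite{DP}: the $\GL(V)$-invariants of $V^{\otimes a}\otimes (V^*)^{\otimes b}$ vanish unless $a=b$, and then they are spanned by the permutation operators. So every $G$-map $T\to T'$ between tensor modules is a matrix of $\FF$-linear combinations of maps built from symmetries, evaluations and coevaluations. It is therefore the fibre of a morphism $T_\bM\to T'_\bM$.

To handle other modules when $p>0$ we tensor with a Steinberg module. This device goes back to Haboush \cite{Ha}; compare also its use in \cite{CEH}.

\begin{lem}
\label{lem:steinberg}
\begin{itemize}
\item[(a)] Every module is a quotient of a tensor module, and embeds in a tensor module.
\item[(b)] If $R$ is a submodule of $T$, then there is a non-zero direct summand $S$ of a tensor module such that the inclusion $R\otimes S\to T\otimes S$ splits.
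\end{itemize}
\end{lem}

\begin{proof}
If $p=0$ then all modules are semisimple and every simple module occurs in a tensor module, so we may take $S=\FF$.

Let $p>0$. A module is \emph{tilting} if it and its dual have good filtrations, and every extension of one tilting module by another splits \cite[II.4.13, II.E]{Ja}. An indecomposable tilting module is a direct summand of a tensor product of exterior powers of the $V_i$ and $V_i^*$ \cite[\S 3]{Do}, so every tilting module is a quotient of a tensor module. If a partition $\nu$ has at most $\dim V$ parts and no non-zero part occurs $p$ or more times, then the indecomposable tilting $\GL(V)$-module of highest weight $\nu$ is a direct summand of $V^{\otimes|\nu|}$ \cite[\S 4]{Er}.

Let $q$ be a power of $p$, and let $\rho$ be the weight whose $i$th component is $(n_i-1,\ldots,1,0)$. The Steinberg module $S={\rm ind}_B^G((q-1)\rho)$ is simple and is self-dual up to a character \cite[II.3.18, II.3.19]{Ja}. So it is tilting, and by the last fact above it is a direct summand of a tensor module. Let $R$ be any module. For large $q$, the sum of $(q-1)\rho$ and any weight of $R$ or $R^*$ is dominant. Then $R\otimes S={\rm ind}_B^G(R\otimes (q-1)\rho)$ has a good filtration by Kempf's vanishing theorem \cite[II.4.5]{Ja}, and so does $R^*\otimes S$. Hence $R\otimes S$ is tilting for all large $q$.

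Applying this to $R$ and $T/R$ gives (b). For (a), both $R\otimes S$ and $S^*$ are quotients of tensor modules, and $R\otimes S\otimes S^*$ maps onto $R$. The second assertion of (a) follows by duality.
\end{proof}

By (a), a submodule $R$ of a tensor module $T$ is the image of a $G$-map between tensor modules. So $R_k$ is $\CC$-defined. We write $R_\bM$ for the corresponding subobject of $T_\bM$.

\begin{prop}
\label{prop:transport}
Let $R\subseteq T$ and $R'\subseteq T'$ be submodules of tensor modules.
\begin{itemize}
\item[(a)] Suppose $\dim R'=1$. Let $f\colon R\to R'$ be a $G$-map and let $L\subseteq R_\bM$ be a subobject of rank $1$ with $f(\omega L)\neq 0$. Then $\deg L\leq\deg R'_\bM$.
\item[(b)] We have $\deg R_\bM=\delta(\det R)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Choose a direct summand $S$ of a tensor module $T''$ as in Lemma~\ref{lem:steinberg}(b). Then $f\otimes 1_S$ extends to a $G$-map $T\otimes T''\to T'\otimes T''$, which is the fibre of a morphism of $\CC$. This morphism restricts to an isogeny $L\otimes S_\bM\to R'_\bM\otimes S_\bM$. The inequality follows from Lemma~\ref{lem:basic}(c).

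(b) Every character $\chi$ is afforded by a one-dimensional submodule $R'$ of a tensor module. By (a), applied to an isomorphism and its inverse, $\deg R'_\bM$ depends only on $\chi$. It is additive in $\chi$ by Lemma~\ref{lem:basic}(c), and for $\chi=\det_i$ it equals $\deg(\det M_i)=\deg M_i$. So it equals $\delta(\chi)$. If $\dim R=r\geq 1$, then $\det(R_\bM)$ is the subobject of $T_\bM^{\otimes r}$ attached to the one-dimensional submodule $\Ext^rR$, and the result follows.
\end{proof}

In particular,
\begin{equation}
\label{eq:slopes}
\mu(M_1\otimes\cdots\otimes M_s)=\mu(M_1)+\cdots+\mu(M_s)\quad\text{and}\quad \mu(M_i^\vee)=-\mu(M_i).
\end{equation}

Write $\Gamma^dR$ for the module of symmetric tensors in $R^{\otimes d}$. A homogeneous polynomial $f$ of degree $d$ on $R$ is the same thing as a linear form on $\Gamma^dR$, whose value at $x^{\otimes d}$ is $f(x)$. We call $f$ a \emph{semi-invariant of weight $\chi$} if $f(gx)=\chi(g)f(x)$ identically.

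\begin{cor}
\label{cor:semiinv}
Let $R$ be a submodule of a tensor module and let $L\subseteq R_\bM$ have rank $1$. Suppose some semi-invariant on $R_k$ of degree $d\geq 1$ and weight $\chi$ does not vanish on $\omega L$. Then $d\deg L\leq\delta(\chi)$.
\end{cor}

\begin{proof}
Formation of semi-invariants commutes with field extension, so we may take the semi-invariant to be defined over $\FF$. It is then a $G$-map from $\Gamma^dR$ to the module $\chi$. Apply Proposition~\ref{prop:transport} to $L^{\otimes d}\subseteq(\Gamma^dR)_\bM$.
\end{proof}

\begin{cor}
\label{cor:subquot}
Let $X$ have rank $n\geq 1$, let $V=\FF^n$, and let $R'\subsetneq R$ be $\GL(V)$-submodules of $V^{\otimes d}$. Then $R_X/R'_X$ has slope $d\mu(X)$, and it is semistable if $X^{\otimes d}$ is.
\end{cor}

\begin{proof}
The action of the scalars shows that $\det R=(d\dim R/n)\det$. So $\deg R_X=d\mu(X)\dim R$, and likewise for $R'$. Now use Lemma~\ref{lem:basic}(a).
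\end{proof}

We end the section with a criterion for a subspace to be $\CC$-defined. Put $E=V_1\otimes\cdots\otimes V_s$. Let $W\subseteq E_\bM$ be a subobject of rank $r\geq 1$, and let $w\in\Ext^rE_k$ span the fibre of $\det W$. Let $\Omega$ be an algebraic closure of the function field $k(G)$, and let $g\in G(\Omega)$ be the generic point. We define $K_W\subseteq\Omega$ to be the field generated over $\FF$ by the ratios of the coordinates of $gw$. The subspace $g(\omega W)_\Omega$ of $E_\Omega$ is defined over $K_W$. Note that $K_W$ is generated over the prime field and need not contain $k$.

\begin{prop}
\label{prop:descent}
Let $T$ be a tensor module and let $U$ be a subspace of $T_k$. If $gU_\Omega$ is defined over $K_W$, then $U$ is $\CC$-defined.
\end{prop}

\begin{proof}
Choose linear equations for $gU_\Omega$ with coefficients in $K_W$ and clear denominators. We obtain an integer $d\geq 1$ and $\FF$-linear forms $\phi_1,\ldots,\phi_t$ on $\Gamma^d(\Ext^rE)\otimes T$ such that
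$$
gU_\Omega=\{v\in T_\Omega\mid \phi_j((gw)^{\otimes d}\otimes v)=0\text{ for all }j\}.
$$
Consider the map
$$
\Gamma^d(\Ext^rE)\otimes T\longrightarrow\FF[G]^t,\qquad z\longmapsto\bigl(h\mapsto\phi_j(hz)\bigr)_{j}.
$$
It is $G$-equivariant for right translation, so its kernel $R$ is a submodule of the tensor module $E^{\otimes rd}\otimes T$. An element of $k[G]$ is zero if and only if it vanishes at $g$. Hence for $v\in T_k$ we have
$$
v\in U\iff \phi_j\bigl(g(w^{\otimes d}\otimes v)\bigr)=0\text{ for all }j\iff w^{\otimes d}\otimes v\in R_k.
$$
So $w^{\otimes d}\otimes U$ is the fibre of the preimage of $R_\bM$ in $(\det W)^{\otimes d}\otimes T_\bM$. Tensoring this preimage with the inverse of $(\det W)^{\otimes d}$ gives a subobject of $T_\bM$ with fibre $U$.
\end{proof}

\section{Optimal limits}
\label{sec:opt}

The category $\CC$ plays no part in this section. We keep the notation $V_i$, $E$, $G$, but extend scalars to an algebraically closed field of characteristic $p$. Put $G'=\prod_i\SL(V_i)$.

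A cocharacter $\lambda$ of $G$ grades each $V_i$ by weight spaces $V_{i,a}$, $a\in{\mathbb Z}$, and filters it by the subspaces $V_i^{\geq a}=\bigoplus_{b\geq a}V_{i,b}$. The stabiliser of these filtrations is a parabolic subgroup $P_\lambda$, with Levi subgroup $L_\lambda=\prod_{i,a}\GL(V_{i,a})$. We write $\det_{i,a}$ for the determinant characters of $L_\lambda$. Let $\|\lambda\|^2=\sum_{i,a}a^2\dim V_{i,a}$. The associated inner product of $\lambda$ with a cocharacter $\xi$ of $L_\lambda$ is $(\lambda,\xi)=\sum_{i,a}a\langle\det_{i,a},\xi\rangle$.

Let $A\subseteq E$ be a subspace of dimension $r\geq 1$, and let $w$ span $\Ext^rA$. Write $m(w,\lambda)$ for the least weight of $\lambda$ that occurs in $w$. It depends only on $A$ and the filtrations defined by $\lambda$. We call $A$ \emph{unstable} if $m(w,\lambda)>0$ for some cocharacter $\lambda$ of $G'$.

\begin{thm}[{Kempf \cite[Thm.~2.2]{Ke}}]
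\label{thm:kempf}
If $A$ is unstable, then $m(w,\lambda)/\|\lambda\|$ attains a maximum on the non-trivial cocharacters of $G'$. The indivisible cocharacters at which it does so have the same parabolic subgroup and are conjugate under it.
\end{thm}

\begin{defn}
If $A$ is unstable, we call the cocharacters in the last sentence of Theorem~\ref{thm:kempf} \emph{optimal} for $A$. Otherwise we call the trivial cocharacter optimal. All optimal cocharacters define the same filtrations of the $V_i$, the \emph{optimal filtrations} of $A$. For optimal $\lambda$ we call $A_0=\lim_{t\to0}\lambda(t)A$ an \emph{optimal limit} of $A$.
\end{defn}

The subspace $A_0$ is the associated graded space of $A$, and $\Ext^rA_0$ is spanned by the component $w_0$ of $w$ of least weight. By uniqueness, the optimal filtrations are equivariant under $G$ and under automorphisms of the ground field. In particular, the stabiliser of $A$ in $G$ lies in $P_\lambda$.

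The next lemma is essentially \cite[Props.~1.9, 1.12]{RR}.

\begin{lem}
\label{lem:limit}
Let $\lambda$ be optimal for $A$. Put $c=m(w,\lambda)/\|\lambda\|^2$ if $A$ is unstable and $c=0$ otherwise, and define a rational character of $L_\lambda$ by
$$
\theta=\sum_{i,a}\Bigl(\frac{r}{n_i}+ca\Bigr){\det}_{i,a}.
$$
\begin{itemize}
\item[(a)] For some $d\geq1$ there is an $L_\lambda$-semi-invariant on $\Ext^rE$ of degree $d$ and weight $d\theta$ that does not vanish at $w_0$.
\item[(b)] The cocharacter $\lambda$ is optimal for $A_0$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that
\begin{equation}
\label{eq:levi}
m(w_0,\xi)\leq c\,(\lambda,\xi)\quad\text{for every cocharacter $\xi$ of $L_\lambda\cap G'$.}
\end{equation}
This holds by definition if $A$ is not unstable. Otherwise, for large integers $l$ we have
$$
l\,m(w,\lambda)+m(w_0,\xi)=m(w,l\lambda+\xi)\leq c\,\|\lambda\|\,\|l\lambda+\xi\|=l\,m(w,\lambda)+c\,(\lambda,\xi)+O(1/l),
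$$
and \eqref{eq:levi} follows.

(a) By the Hilbert--Mumford criterion \cite[Thm.~2.1]{MFK}, applied to the linearisation twisted by $\theta$, it suffices to show that $m(w_0,\xi)\leq\langle\theta,\xi\rangle$ for all cocharacters $\xi$ of $L_\lambda$. If $\xi$ takes values in $G'$, this is \eqref{eq:levi}. Adding to $\xi$ a central cocharacter of $G$ with weights $z_1,\ldots,z_s$ adds $r\sum z_i$ to both sides, because $\sum_a a\dim V_{i,a}=0$ for each $i$. Every $\xi$ has a positive multiple that is such a sum, so the inequality always holds.

(b) We may assume $A$ is unstable. Let $\eta$ be a cocharacter of $G'$. The group $P_\lambda\cap P_\eta$ contains a maximal torus of $G$. Conjugating $\eta$ within $P_\eta$ changes neither $m(w_0,\eta)$ nor $\|\eta\|$, so we may assume that $\eta$ takes values in this torus. Choose $u\in R_u(P_\lambda)$ such that $\xi=u\eta u^{-1}$ takes values in $L_\lambda$. The vector $w_0$ is a $\lambda$-weight component of $uw_0$, and $\xi$ commutes with $\lambda$. Therefore
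$$
m(w_0,\eta)=m(uw_0,\xi)\leq m(w_0,\xi)\leq c\,(\lambda,\xi)\leq c\,\|\lambda\|\,\|\eta\|.
$$
Since $m(w_0,\lambda)=c\,\|\lambda\|^2$, the result follows.
\end{proof}

We turn to fields of definition. The use of a truncated exponential in part (b) follows \cite{IMP}.

\begin{prop}
\label{prop:rational}
Suppose $A$ is defined over a subfield $K$.
\begin{itemize}
\item[(a)] The optimal filtrations of $A$ are defined over a finite purely inseparable extension of $K$.
\item[(b)] If $p=0$ or $p>\sum_i(n_i-1)$, then they are defined over $K$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $A$ is unstable, and that $w$ is defined over $K$. Let $\lambda$ be optimal and put $m=m(w,\lambda)$. The tuples of filtrations of the same type as those of $\lambda$ form a product of flag varieties, defined over $\FF$. Let $Z$ be the closed $K$-subscheme on which $w$ lies in the step $(\Ext^rE)^{\geq m}$ of the induced filtration. A geometric point of $Z$ comes from a conjugate $\lambda'$ of $\lambda$ with $m(w,\lambda')\geq m$, and such a $\lambda'$ is optimal. So $Z$ has exactly one geometric point. This proves (a).

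For (b) it is enough to show that the tangent space at this point is zero, for then $Z={\rm Spec}\,K$. The tangent space is
$$
\{Y\in{\rm Lie}\,G\mid Yw\in(\Ext^rE)^{\geq m}\}\,/\,{\rm Lie}\,P_\lambda.
$$
Suppose $Y$ represents a non-zero element. Its component $Y_0=(y_1,\ldots,y_s)$ of least $\lambda$-weight has weight $-j<0$. The component of $Yw$ of weight $m-j$ is $Y_0w_0$, so $Y_0w_0=0$. Hence $Y_0A_0\subseteq A_0$.

Each $y_i$ lowers weights, so $y_i^{n_i}=0$. Put $h=\sum(n_i-1)$; by hypothesis $h!$ is invertible. Define $u=(u_i)\in G$ by $u_i=\sum_{l<n_i}y_i^l/l!$. By the multinomial theorem, $u$ acts on $E$ as $\sum_{l\leq h}Y_0^l/l!$. So $u$ stabilises $A_0$, and $u\in P_\lambda$ by Lemma~\ref{lem:limit}(b). But the component of $u_i$ of weight $-j$ is $y_i$, which is non-zero for some $i$. This is a contradiction.
\end{proof}

\begin{rem}
\label{rem:basechange}
The optimal filtrations are compatible with an extension $\Omega/k$ of algebraically closed fields. Indeed, if $A$ is defined over $k$, then by (a) the optimal filtrations of $A_\Omega$ are defined over $k$. A $k$-cocharacter that splits them is optimal over $\Omega$, and hence over $k$.
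\end{rem}

\section{Tensor products}
\label{sec:main}

We return to the notation of Section~\ref{sec:descent}.

\begin{prop}
\label{prop:ineq}
Let $M_1,\ldots,M_s$ be semistable and let $W$ be a non-zero subobject of $M_1\otimes\cdots\otimes M_s$. If the optimal filtrations of $\omega W$ consist of $\CC$-defined subspaces, then $\mu(W)\leq\sum_i\mu(M_i)$.
\end{prop}

\begin{proof}
Let $\lambda$ be optimal for $A=\omega W$ and put $r=\rk W$. By hypothesis $\lambda$ defines a ${\mathbb Z}$-filtration of each $M_i$. We identify the fibre of $\gr^aM_i$ with $V_{i,a}$. Lemma~\ref{lem:gr} gives a monomorphism
$$
\bigoplus_b\gr^bW\longrightarrow\bigotimes_i\Bigl(\bigoplus_a\gr^aM_i\Bigr).
$$
Its image $W_0$ has fibre the optimal limit $A_0$, and $\deg W\leq\deg W_0$.

Now apply Section~\ref{sec:descent} to the tuple of non-zero objects $\gr^aM_i$. The group attached to this tuple becomes $L_\lambda$ over $k$, and the target above is the object attached to a tensor module. Corollary~\ref{cor:semiinv}, applied to $\det W_0$ and the semi-invariant of Lemma~\ref{lem:limit}(a), gives
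$$
\deg W_0\leq\sum_{i,a}\Bigl(\frac{r}{n_i}+ca\Bigr)\deg\gr^aM_i
=r\sum_i\mu(M_i)+c\sum_{i,a}a\deg\gr^aM_i,
$$
where $c\geq0$. Fix $i$ and put $e_a=\deg M_i^{\geq a}-\mu(M_i)\rk M_i^{\geq a}$. Then $e_a\leq0$ by semistability, and $e_a=0$ for large $|a|$. Since $\sum_a a\rk\gr^aM_i=0$, we have
$$
\sum_a a\deg\gr^aM_i=\sum_a a(e_a-e_{a+1})=\sum_a e_a\leq0.
$$
Hence $\deg W\leq r\sum_i\mu(M_i)$.
\end{proof}

We can now answer Andr\'e's question.

\begin{thm}
\label{thm:main}
Let $\CC$ be a quasi-tannakian category over a field of characteristic $p\geq0$, with a determinantal slope $\mu$. Let $M_1,\ldots,M_s$ be semistable objects, and suppose that $p=0$ or $p>\sum_i(\rk M_i-1)$. Then $M_1\otimes\cdots\otimes M_s$ is semistable of slope $\sum_i\mu(M_i)$. In particular, in characteristic $0$ every determinantal slope is $\otimes$-multiplicative.
\end{thm}

\begin{proof}
The slope is given by \eqref{eq:slopes}. Let $W$ be a non-zero subobject, and let $(V_i^{\geq a})$ be the optimal filtrations of $\omega W$. Take $\Omega$, $g$ and $K_W$ as in Proposition~\ref{prop:descent}. By Remark~\ref{rem:basechange} and equivariance, the subspaces $g(V_i^{\geq a})_\Omega$ form the optimal filtrations of $g(\omega W)_\Omega$. They are defined over $K_W$ by Proposition~\ref{prop:rational}(b). So each $V_i^{\geq a}$ is $\CC$-defined by Proposition~\ref{prop:descent}, and Proposition~\ref{prop:ineq} gives $\mu(W)\leq\sum_i\mu(M_i)$.
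\end{proof}

Every object $X$ has a unique $\Lambda$-filtration in which each $\gr^\alpha X$ is zero or semistable of slope $\alpha$ \cite[\S 1.4]{An}. This is its \emph{Harder--Narasimhan filtration}.

\begin{cor}
\label{cor:HN}
Let $M_1,\ldots,M_s$ be non-zero objects, and suppose that $p=0$ or $p>\sum_i(\rk M_i-1)$. Then the Harder--Narasimhan filtration of $N=M_1\otimes\cdots\otimes M_s$ is the tensor product of those of the $M_i$.
\end{cor}

\begin{proof}
Give $N$ the tensor product filtration. Lemma~\ref{lem:gr} gives isogenies $\gr^\beta N\to N_\beta$, where $N_\beta$ is zero or semistable of slope $\beta$ by Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}(a). By \eqref{eq:slopes} we have $\sum_\beta\deg N_\beta=\deg N$, so each of these isogenies preserves degree. Hence $\gr^\beta N$ is zero or semistable of slope $\beta$, by Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{cor}
Suppose $p=0$.
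\begin{itemize}
\item[(a)] A Schur functor applied to a semistable object gives a semistable object or zero.
\item[(b)] Suppose every isogeny between objects of equal degree is an isomorphism. Then a tensor product of stable objects is a direct sum of stable objects of the same slope.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:subquot}.

For (b), let $\CC(\alpha)$ be the full subcategory consisting of $0$ and the semistable objects of slope $\alpha$. A non-zero morphism $f$ of $\CC(\alpha)$ satisfies $\alpha\leq\mu(\Coim f)\leq\mu(\Img f)\leq\alpha$. So $\Coim f\to\Img f$ is an isomorphism, and the kernel and cokernel of $f$ lie in $\CC(\alpha)$ by Lemma~\ref{lem:basic}(a). Thus $\CC(\alpha)$ is abelian, and its simple objects are the stable ones. Duality carries $\CC(\alpha)$ to $\CC(-\alpha)$ by \eqref{eq:slopes}. By Theorem~\ref{thm:main}, the direct sum $\bigoplus_\alpha\CC(\alpha)$ is therefore a tannakian category over $F$. In such a category a tensor product of semisimple objects is semisimple. Indeed, this is Chevalley's theorem in the neutral case (see \cite{Se}); a finitely generated tannakian category becomes neutral over a finite extension of $F$ \cite[Cor.~6.20]{De1}, and such an extension does not affect semisimplicity in characteristic $0$.
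\end{proof}

\begin{ex}
\label{ex:sharp}
The bound in Theorem~\ref{thm:main} is sharp, even for abelian categories. Let $p>0$. Let $\CC$ be the category of finite-dimensional ${\mathbb Z}$-graded $F$-vector spaces with an operator $\partial$ of weight $-2$ such that $\partial^p=0$, where $\partial$ acts on tensor products by the Leibniz rule. Put $\deg X=\sum_a a\dim X_a$. This is Example~\ref{ex:cats}(a) with $H={\mathbb G}_m\ltimes\alpha_p$. For $1\leq n\leq p$, let $J_n$ be the cyclic object with weights $n-1,n-3,\ldots,1-n$. It is stable of slope $0$.

Let $n_1,\ldots,n_s\geq2$, with $s\geq2$ and $\sum(n_i-1)\geq p$. Put $m_i=\min(n_i,p)$ and $M_i=J_{m_i}\oplus{\mathbf 1}^{\oplus(n_i-m_i)}$. Then $M_i$ is semistable of rank $n_i$ and slope $0$. The tensor product of the $M_i$ contains a non-zero vector of weight $h=\sum(m_i-1)\geq p$. This vector generates a subobject of some rank $l\leq p$, whose slope is $h-(l-1)>0$. So the tensor product is not semistable.
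\end{ex}

\begin{rem}
The determinantal hypothesis cannot be weakened to the identity $\mu(X\otimes Y)=\mu(X)+\mu(Y)$. For representations of $\SL_2$ in characteristic $0$, let the degree be the sum of the squares of the weights. The identity holds, and the natural module $V$ is stable of slope $1$. But $\Sym^2V\subseteq V\otimes V$ has slope $8/3$.
\end{rem}

\section{Frobenius twists and strong semistability}
\label{sec:frob}

Suppose now that $p>0$. The bound on the ranks entered only through Proposition~\ref{prop:rational}(b). Without it the optimal filtrations may fail to be $\CC$-defined, but we show that they become so after a Frobenius twist.

Let $q=p^e$ with $e\geq0$. For an object $X$, let $\Gamma^qX$ and $\Sym^qX$ be the invariants and coinvariants of the symmetric group on $X^{\otimes q}$.

\begin{defn}
The \emph{Frobenius twist} $X^{(q)}$ is the coimage of the natural morphism $\Gamma^qX\to\Sym^qX$. We call $X$ \emph{strongly semistable} if $X^{(q)}$ is semistable for all $q=p^e$, $e\geq0$.
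\end{defn}

Let $V$ be a vector space with basis $(v_j)$. A multinomial coefficient with numerator $q!$ is divisible by $p$ unless one of its parts is $q$. So the classes of the $v_j^{\otimes q}$ form a basis of $V^{(q)}$, and the map $\Gamma^qV\to V^{(q)}$ extracts the coefficients of the $v_j^{\otimes q}$. The map $V\to V^{(q)}$ given by $v\mapsto v^{\otimes q}$ raises coordinates to the $q$th power. For a subspace $U$ we write $U^{(q)}$ for the span of its image.

Thus $X\mapsto X^{(q)}$ is a functor that preserves ranks and monomorphisms. For a vector bundle it is the pull-back by the $e$th power of the absolute Frobenius morphism. We have $X^{(q)}=R_X/R'_X$, where $R=\Gamma^qV$ and $R'$ is the kernel of $R\to\Sym^qV$. So Corollary~\ref{cor:subquot} shows that
\begin{equation}
\label{eq:twist}
\mu(X^{(q)})=q\,\mu(X),\ \text{ and $X^{(q)}$ is semistable if $X^{\otimes q}$ is.}
\end{equation}

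\begin{lem}
\label{lem:twistsub}
Let $W$ be a non-zero subobject of $N=M_1\otimes\cdots\otimes M_s$. There is a subobject $W'$ of $M_1^{(q)}\otimes\cdots\otimes M_s^{(q)}$ with $\mu(W')\geq q\,\mu(W)$ whose fibre is obtained from $\omega W$ by raising coordinates to the $q$th power.
\end{lem}

\begin{proof}
The description above shows that the composite $\bigotimes_i\Gamma^qM_i\to\Gamma^qN\to N^{(q)}$ is epic and has the same kernel as the cokernel $\bigotimes_i\Gamma^qM_i\to\bigotimes_iM_i^{(q)}$. So it induces an isogeny $\bigotimes_iM_i^{(q)}\to N^{(q)}$, which matches the natural bases of the fibres. Both objects have the same degree, by \eqref{eq:slopes} and \eqref{eq:twist}. The image of the monomorphism $W^{(q)}\to N^{(q)}$ has slope at least $q\,\mu(W)$. Let $W'$ be its preimage, and apply Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{thm}
\label{thm:strong}
A tensor product of strongly semistable objects is strongly semistable.
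\end{thm}

\begin{proof}
Let $M_1,\ldots,M_s$ be strongly semistable, with tensor product $N$. Let $W\subseteq N$ be a non-zero subobject, and let $(V_i^{\geq a})$ be the optimal filtrations of $\omega W$. Take $\Omega$, $g$ and $K_W$ as in Proposition~\ref{prop:descent}. By Proposition~\ref{prop:rational}(a) and Remark~\ref{rem:basechange}, the subspaces $g(V_i^{\geq a})_\Omega$ are defined over a finite purely inseparable extension of $K_W$. Choose $q$ so that their Frobenius twists are all defined over $K_W$.

Let $U\subseteq(V_i^{\otimes q})_k$ be the preimage of $(V_i^{\geq a})^{(q)}$ under $\Gamma^qV_i\to V_i^{(q)}$. This map is $G$-equivariant and defined over $\FF$, so $gU_\Omega$ is defined over $K_W$. By Proposition~\ref{prop:descent}, $U$ is $\CC$-defined. Hence so is its image $(V_i^{\geq a})^{(q)}$ in the fibre of $M_i^{(q)}$.

Take $W'$ as in Lemma~\ref{lem:twistsub}. The $q$th power map is an automorphism of $k$, so the subspaces $(V_i^{\geq a})^{(q)}$ form the optimal filtrations of $\omega W'$. The $M_i^{(q)}$ are semistable, so Proposition~\ref{prop:ineq} gives
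$$
q\,\mu(W)\leq\mu(W')\leq\sum_i\mu(M_i^{(q)})=q\,\mu(N).
$$
Thus $N$ is semistable. Every tensor power of $N$ is again a tensor product of strongly semistable objects, so it is semistable too. Hence $N$ is strongly semistable by \eqref{eq:twist}.
\end{proof}

\begin{cor}
\label{cor:criterion}
Let $p>0$. A non-zero object is strongly semistable if and only if all its tensor powers are semistable. A determinantal slope is $\otimes$-multiplicative if and only if every semistable object is strongly semistable.
\end{cor}

\begin{proof}
In each statement one implication follows from Theorem~\ref{thm:strong} and \eqref{eq:slopes}, and the other from \eqref{eq:twist}.
\end{proof}

\begin{ex}
In Example~\ref{ex:cats}(a), suppose $F$ is algebraically closed and $H$ is a smooth affine algebraic group. Subrepresentations are then the $H(F)$-stable subspaces, so those of $X^{(q)}$ are exactly the twists of those of $X$. By \eqref{eq:twist} and Corollary~\ref{cor:criterion}, every determinantal slope on the representations of $H$ is $\otimes$-multiplicative. In Example~\ref{ex:sharp}, where $H$ is not smooth, the operator $\partial$ vanishes on $J_2^{(p)}$. This twist is the direct sum of two objects of slopes $p$ and $-p$, so $J_2$ is not strongly semistable.
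\end{ex}

\end{document}
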